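\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\eps}{\varepsilon}

\title[Sharp limit theorems for symmetric exclusion]{Sharp Conditions for Poisson and Normal Limits in the Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient one-particle conditions for the number of particles in a set to be asymptotically Poisson or normal under an extremal stationary distribution of the symmetric exclusion process. For uniformly elliptic chains they reduce to the conditions for independent variables, so the Dirichlet sum and Green function hypotheses in Liggett's theorems can both be dropped. For such chains we find the optimal lower bound on the variance. Counterexamples show that this reduction fails in general. The Poisson criterion also answers a question of Conroy and Sethuraman on step initial conditions.
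\end{abstract}
\maketitle

\section{Introduction}

Let $p(x,y)=p(y,x)$ be the transition probabilities of an irreducible Markov chain on a countable set $S$. In the symmetric exclusion process $\eta_t\in\{0,1\}^S$, a particle at $x$ moves to $y$ at rate $p(x,y)$, provided that $y$ is vacant. Chapter VIII of Liggett (1985) contains the basic theory.

Borcea, Br\"and\'en and Liggett (2009) proved that this evolution preserves the strong Rayleigh property. Liggett (2009) deduced that particle counts are distributed as sums of independent Bernoulli variables, which reduces limit theorems to estimates of variances. He applied this to the stationary distributions and to the current in one dimension. His theorem on the current was extended to a general setting by Vandenberg-Rodes (2010), and we do not treat it here. Our main subject is the two theorems on stationary distributions, of which we know no later improvement.

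Let $\mathcal H$ be the set of $\alpha:S\to[0,1]$ with $\sum_yp(x,y)\alpha(y)=\alpha(x)$ for all $x$. Started from the product measure $\nu_\alpha$ with marginals $\alpha\in\mathcal H$, the process converges in law to a measure $\mu_\alpha$ with the same marginals, and these measures are the extremal stationary distributions. For constant $\alpha$ they are product measures, so we assume that $\alpha$ is not constant. Then $S$ is infinite, the chain is transient, and $0<\alpha<1$.

Write $X_t$ for the rate one continuous time chain, $G(x,y)$ for its Green function, and $f(A)=\sum_{x\in A}f(x)$. Put
\begin{gather*}
\chi=\alpha(1-\alpha),\qquad \Delta(x,y)=p(x,y)[\alpha(x)-\alpha(y)]^2,\\
\Phi(\alpha)=\sum_{x,y}\Delta(x,y),\qquad G^*(A)=\sup_x\sum_{y\in A}G(x,y).
\end{gather*}
Theorems 1 and 2 of Liggett (2009) both assume $\Phi(\alpha)<\infty$. The first says that $\eta(S_n)\Rightarrow\Poi(\lambda)$ under $\mu_\alpha$ if
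\begin{equation}\label{rare}
\sup_{x\in S_n}\alpha(x)\to0,\qquad \alpha(S_n)\to\lambda<\infty,
\end{equation}
and $\sup_nG^*(S_n)<\infty$. The second says that
\begin{equation}\label{clt}
\frac{\eta(S_n)-\alpha(S_n)}{[\Var\eta(S_n)]^{1/2}}\Rightarrow N(0,1)
\end{equation}
if $\chi(S_n)\to\infty$ and $\liminf_n\chi(S_n)/G^*(S_n)>\Phi(\alpha)$. For independent variables, \eqref{rare} alone would suffice in the first case, and $\chi(S_n)\to\infty$ alone in the second.

We begin with the exact conditions. For a set $A$, let $u_s(x)=P^x(X_s\in A)$ and
\begin{align}
\kappa(A)&=\sup_{x\in S,\,s\ge0}\alpha(x)u_s(x),\notag\\
D(A)&=\chi(A)-\sum_{x,y}\Delta(x,y)\int_0^\infty u_s(x)u_s(y)\,ds.\label{Ddef}
\end{align}
In Theorems 1--4 the configuration $\eta$ has law $\mu_\alpha$, and the sets $A,S_n$ are finite and nonempty. (Theorems 1--3 extend to infinite sets with $\alpha(A)<\infty$ by exhaustion.) Theorems 1 and 2 make no further assumption on $p$ or $\alpha$.

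\begin{theorem}
The total variation distance between the law of $\eta(A)$ and $\Poi(\alpha(A))$ is at most $7\sqrt{\kappa(A)}$. If $\alpha(S_n)\to\lambda<\infty$, then $\eta(S_n)\Rightarrow\Poi(\lambda)$ if and only if $\kappa(S_n)\to0$.
\end{theorem}

\begin{theorem}
For every $A$,
\[
\frac{\chi(A)}{31\sqrt{G^*(A)}}\le D(A)\le\Var\eta(A)\le 2D(A).
\]
Hence \eqref{clt} holds if and only if $D(S_n)\to\infty$. This is the case if $\chi(S_n)/\sqrt{G^*(S_n)}\to\infty$. It is also the case if $\sum_{y\in S_n}G(x,y)\to\infty$ for some $x$, and so whenever $S_n\uparrow S$.
\end{theorem}

The inequality $D(A)\le\Var\eta(A)$ is Liggett's estimate (3.3). Theorem 2 shows that it never loses more than a factor of two. His hypotheses for \eqref{clt} imply $\chi(S_n)/\sqrt{G^*(S_n)}\to\infty$.

Call $p$ \emph{uniformly elliptic} if
\[
\delta=\inf\{p(x,y):x\ne y,\ p(x,y)>0\}>0.
\]
Simple random walks on regular graphs and finite range walks on groups are examples. Call $p$ \emph{transitive} if it is invariant under a transitive group of permutations of $S$. Our main result is that uniform ellipticity makes all the additional hypotheses unnecessary.

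\begin{theorem}
(a) If $p$ is uniformly elliptic, there is a $c>0$, depending only on $\delta$, such that for all $\alpha$ and $A$,
\[
c\min\{\chi(A),\chi(A)^{1/3}\}\le\Var\eta(A)\le\chi(A).
\]
In particular, \eqref{clt} holds if and only if $\chi(S_n)\to\infty$. If also $g=\sup_xG(x,x)<\infty$, the exponent $1/3$ can be replaced by $1/2$, with $c$ depending on $\delta$ and $g$.

(b) If $p$ is uniformly elliptic or transitive, then \eqref{rare} implies $\eta(S_n)\Rightarrow\Poi(\lambda)$.
\end{theorem}

As an example, take simple random walk on the 3-regular tree. Removing one edge leaves two rooted binary trees $L$ and $R$. Let $l(x)$ be the distance from $x$ to the root of its tree, and let $\alpha(x)=2^{-l(x)}/3$ on $L$ and $\alpha(x)=1-2^{-l(x)}/3$ on $R$. For $B_n=\{x:l(x)<n\}$ one has $\chi(B_n)\sim2n/3$ and $G^*(B_n)=3n$. Liggett's theorem gives no nondegenerate limit for $\eta(B_n)$. It turns out that the covariances cancel the leading term of the variance, and the fluctuations have order $n^{1/4}$. This is the first part of the next theorem.

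\begin{theorem}
(a) In the example above, $\Var\eta(B_n)\sim2\sqrt{n/(3\pi)}$, and
\[
n^{-1/4}[\eta(B_n)-2^n]\Rightarrow N\big(0,2/\sqrt{3\pi}\big).
\]
So the square roots in Theorems 2 and 3(a) are optimal.

(b) There are a uniformly elliptic $p$, an $\alpha$, and sets $S_n$ with $\chi(S_n)\to\infty$ and $\Var\eta(S_n)\le C\chi(S_n)^{1/3}$.

(c) There are a symmetric random walk on a countable group, an $\alpha$, and sets $S_n$ such that $\chi(S_n)\to\infty$ but $\Var\eta(S_n)$ is bounded. Thus \eqref{clt} fails.

(d) There are $p$, $\alpha$ and $S_n$ such that \eqref{rare} holds with $\lambda=1$, but $\eta(S_n)$ does not converge to $\Poi(1)$.

In all four examples $\Phi(\alpha)<\infty$.
\end{theorem}

The Poisson criterion does not depend on stationarity, and we apply it in a second situation. Let $S=\mathbb Z^d$ and $p(x,y)=p(y-x)$. Start from a deterministic configuration supported in $\{x:x_1\le0\}$, and put $N_t=\sum_{x:x_1>z}\eta_t(x)$, where $z=z(t)$. Poisson limits for $N_t$ determine the asymptotic position of the leading particle. They were obtained for $d=1$ by Conroy and Sethuraman (2023). For nearest neighbor jumps and sufficiently regular initial shapes, Conroy and Sethuraman (2025) showed that convergence of $EN_t$ is enough when $d\ge4$. For $d=2,3$ they required an additional condition, and asked whether it is needed. It is not, and no regularity is needed either. Let $\xi_t$ be the first coordinate of the walk started at $0$.

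\begin{theorem}
If $EN_t<\infty$, the total variation distance between the law of $N_t$ and $\Poi(EN_t)$ is at most $7\sqrt{P(\xi_t>z)}$. If there are infinitely many particles and $EN_t\to\lambda<\infty$, then $N_t\Rightarrow\Poi(\lambda)$.
\end{theorem}

Section 2 contains variance identities and the general Poisson bound. Theorems 1--3 are proved in Section 3, Theorem 4 in Section 4, and Theorem 5 in Section 5.

\section{Variance identities and Poisson approximation}

In this section the initial distribution is a product measure or one of the $\mu_\alpha$. The law of $\eta_t$ is then strong Rayleigh (Borcea, Br\"and\'en and Liggett (2009), Section 5). We use two consequences. The coordinates are pairwise negatively correlated. Also, for finite $A$, $\eta_t(A)$ has the law of a sum of independent Bernoulli variables (Liggett (2009), Proposition 2.1).

If such a sum $Z$ has parameters $p_i$ and mean $\Lambda>0$, then $\sum p_i^2=\Lambda-\Var Z$, and
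\begin{equation}\label{BH}
d_{TV}(Z,\Poi(\Lambda))\le\frac{\Lambda-\Var Z}{\Lambda},\qquad
P(Z=0)\le e^{-\Lambda-(\Lambda-\Var Z)/2}.
\end{equation}
The first bound is due to Barbour and Hall (1984), and the second follows from $1-p\le e^{-p-p^2/2}$. A sequence of such sums, standardized, converges to $N(0,1)$ if and only if the variances tend to infinity. Sufficiency is Lindeberg's theorem. If the variances are bounded along a subsequence, the standardized sums lie on lattices whose spans are bounded below, which excludes a normal limit.

Fix a finite $A$. Define
\[
Uf(x)=\sum_yp(x,y)[f(y)-f(x)],\qquad \Gamma f(x)=\sum_yp(x,y)[f(y)-f(x)]^2,
\]
and put
\[
\rho_t(x)=E\eta_t(x),\qquad \chi_t=\rho_t(1-\rho_t),\qquad \Delta_t(x,y)=p(x,y)[\rho_t(x)-\rho_t(y)]^2.
\]
Both $\rho_t$ and $u_t$ solve $\partial_tf=Uf$. The map $t\mapsto u_t$ is continuously differentiable in $\ell^1(S)$, which justifies the manipulations below. Unmarked sums are over $x\in S$, and $\eta(f)=\sum f\eta$.

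The generator of the exclusion process sends $\eta(f)$ to $\eta(Uf)$, and sends $\eta(f)^2$ to
\[
2\eta(f)\eta(Uf)+\sum_{x,y}p(x,y)\eta(x)[1-\eta(y)][f(x)-f(y)]^2.
\]
So $r\mapsto\eta_r(u_{t-r})$ is a martingale, and for $0\le s\le t$,
\begin{multline}\label{var}
\Var\eta_t(A)=\Var\eta_{t-s}(u_s)\\
+\int_0^s\sum_{x,y}p(x,y)P\big(\eta_{t-r}(x)=1,\eta_{t-r}(y)=0\big)[u_r(x)-u_r(y)]^2dr.
\end{multline}

We compare this with some one-particle identities. The idea of rewriting the diagonal part of the variance by a generator computation is taken from Vandenberg-Rodes (2010).

\begin{lemma}
For $0\le s\le t$,
\begin{align}
\sum\chi_{t-s}u_s^2+\int_0^s\sum\big[\chi_{t-r}\Gamma u_r+u_r^2\Gamma\rho_{t-r}\big]dr&=\chi_t(A),\label{i1}\\
\sum\rho_{t-s}u_s^2+\int_0^s\sum\rho_{t-r}\Gamma u_r\,dr&=\rho_t(A),\label{i2}\\
\sum\chi_{t-s}u_s+\int_0^s\sum u_r\Gamma\rho_{t-r}\,dr&=\chi_t(A).\label{i3}
\end{align}
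Moreover, with the convention $0/0=0$,
\begin{equation}\label{i4}
\int_0^t\sum_{x,y}\frac{\Delta_{t-r}(x,y)\,u_r(x)}{\sqrt{\rho_{t-r}(x)\vee\rho_{t-r}(y)}}\,dr\le\frac83\chi_t(A).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C^1[0,1]$, let $B_\varphi f=U[\varphi(f)]-\varphi'(f)Uf$. If $\psi(a)=a$ or $\psi(a)=a^2$, the symmetry of $U$ gives
\[
\frac d{dr}\sum\varphi(\rho_{t-r})\psi(u_r)=\sum\big[\psi(u_r)B_\varphi\rho_{t-r}-\varphi(\rho_{t-r})B_\psi u_r\big].
\]
Note that $B_\varphi=0$ for linear $\varphi$, and $B_\varphi=\Gamma$ for $\varphi(a)=a^2$. The three identities follow by taking $(\varphi,\psi)$ to be $(a-a^2,a^2)$, $(a,a^2)$ and $(a-a^2,a)$.

For \eqref{i4}, take $\varphi(a)=a-a^{3/2}$ and $\psi(a)=a$. Then $0\le\varphi(a)\le a(1-a)$, and by Taylor's theorem
\[
\varphi(b)-\varphi(a)-\varphi'(a)(b-a)\le-\tfrac38(b-a)^2/\sqrt{a\vee b}.\qedhere
\]
\end{proof}

Symmetrizing in $x$ and $y$ shows that for summable $u$,
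\begin{equation}\label{sym}
\begin{aligned}
\sum_{x,y}p(x,y)&\rho_t(x)[1-\rho_t(y)][u(x)-u(y)]^2\\
&=\sum\chi_t\Gamma u+\tfrac12\sum_{x,y}\Delta_t(x,y)[u(x)-u(y)]^2\\
&=\sum\big[\chi_t\Gamma u+u^2\Gamma\rho_t\big]-\sum_{x,y}\Delta_t(x,y)u(x)u(y).
\end{aligned}
\end{equation}

\begin{proposition}\label{poisson}
Suppose the initial distribution is a product measure. Let $A$ be any set, finite or not, with $\Lambda=E\eta_t(A)<\infty$, and put
\[
\kappa_t=\sup_{x\in S,\,0\le s\le t}\rho_{t-s}(x)u_s(x).
\]
Then
\[
d_{TV}(\eta_t(A),\Poi(\Lambda))\le7\sqrt{\kappa_t},\qquad P(\eta_t(A)=0)\le e^{-\Lambda-\kappa_t^2/2}.
\]
\end{proposition}

\begin{proof}
All the quantities converge along an exhaustion of $A$, so we may take $A$ finite. By \eqref{BH}, it is enough to prove
\begin{equation}\label{R}
\kappa_t^2\le\Lambda-\Var\eta_t(A)\le7\sqrt{\kappa_t}\,\Lambda.
\end{equation}
In \eqref{var}, the first term on the right is at most $\sum\chi_{t-s}u_s^2$ by negative correlation, and the probability is at most $\rho_{t-r}(x)$. So \eqref{i2} gives
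\[
\Var\eta_t(A)\le\Lambda-\sum\rho_{t-s}^2u_s^2
\]
for each $s\le t$. This proves the first inequality.

For the second, take $s=t$ in \eqref{var}. The first term equals $\sum\chi_0u_t^2$, and the probability is at least $\rho_{t-r}(x)[1-\rho_{t-r}(y)]$. By \eqref{sym} and \eqref{i1},
\[
\Lambda-\Var\eta_t(A)\le\sum_{x\in A}\rho_t(x)^2+\int_0^t\sum_{x,y}\Delta_{t-r}(x,y)u_r(x)u_r(y)\,dr.
\]
The first term is at most $\kappa_t\Lambda$. Since $u_r\le\sqrt{u_r}\le\sqrt{\kappa_t/\rho_{t-r}}$, applying this bound at whichever of $x,y$ has the larger density gives
\[
u_r(x)u_r(y)\le\sqrt{\kappa_t}\,\frac{u_r(x)+u_r(y)}{\sqrt{\rho_{t-r}(x)\vee\rho_{t-r}(y)}}.
\]
By \eqref{i4}, the integral is at most $\frac{16}3\sqrt{\kappa_t}\,\Lambda$. As $\kappa_t\le1$, \eqref{R} follows.
\end{proof}

\section{The stationary distributions}

\begin{proof}[Proof of Theorem 1]
Apply Proposition \ref{poisson} with initial distribution $\nu_\alpha$. Then $\rho_t=\alpha$ for all $t$, and $\kappa_t\uparrow\kappa(A)$. Letting $t\to\infty$ gives the total variation bound, and hence sufficiency. It also gives
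\[
\mu_\alpha\{\eta(S_n)=0\}\le\exp\big(-\alpha(S_n)-\kappa(S_n)^2/2\big),
\]
and hence necessity.
\end{proof}

From now on the initial distribution is $\mu_\alpha$. Write $D=D(A)$, $\gamma=\Gamma\alpha$, $v_s=u_s(1-u_s)$, and
\[
T(x)=\int_0^\infty u_s(x)ds=\sum_{y\in A}G(x,y),\qquad W(x)=\int_0^\infty v_s(x)ds.
\]
Since $S$ is infinite, $\sum u_s^2=\sum_{x\in A}u_{2s}(x)\to0$. Letting $s\to\infty$ in \eqref{i1} and using \eqref{sym}, we get
\begin{equation}\label{D2}
\begin{aligned}
D&=\int_0^\infty\sum_{x,y}p(x,y)\alpha(x)[1-\alpha(y)][u_s(x)-u_s(y)]^2ds\\
&\ge\int_0^\infty\sum\chi\Gamma u_s\,ds.
\end{aligned}
\end{equation}
Then \eqref{i1} and $u_s^2\le u_s$ give
\begin{equation}\label{chiT}
\chi(A)\le D+\sum\gamma T.
\end{equation}
Subtracting \eqref{i1} from \eqref{i3} gives
\[
\sum\chi v_s+\int_0^s\sum\gamma v_r\,dr=\int_0^s\sum\chi\Gamma u_r\,dr,
\]
and therefore
\begin{equation}\label{vW}
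\sup_s\sum\chi v_s\le D,\qquad \sum\gamma W\le D.
\end{equation}

To compare $T$ with $W$, we show that $u_s(x)$ cannot fall quickly from near one to near zero. The reason is the randomness of the jump times, which Liggett (2009) also used in his Poisson theorem. Let $\sigma(x)=\sup\{s:u_s(x)\ge\frac12\}$, with $\sigma(x)=0$ if there is no such $s$. It is finite because $u_s(x)\to0$.

\begin{lemma}\label{time}
For all $x,s,t$,
\begin{equation}\label{lip}
\big|\sqrt{u_s(x)}-\sqrt{u_t(x)}\big|\le|\sqrt s-\sqrt t|.
\end{equation}
If $\sigma(x)>0$, then $v_s(x)\ge\frac3{16}$ on a time interval of length $\frac25\sqrt{\sigma(x)}$. At every site,
\[
T\le2W+14W\sqrt\sigma\qquad\text{and}\qquad T\le W(2+28\sqrt T).
\]
\end{lemma}

\begin{proof}
Let $a_k\in[0,1]$ be the probability that the discrete time chain from $x$ is in $A$ at step $k$. Then $u_s(x)=Ea_N$, where $N$ is Poisson with mean $s$. Hence
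\[
|\partial_su_s(x)|=|\Cov(N,a_N)|/s\le\sqrt{u_s(x)/s},
\]
which gives \eqref{lip}.

If $\sigma>0$, then $u_\sigma=\frac12$, so $\frac14\le u_s\le\frac12$ when $\sqrt\sigma\le\sqrt s\le\sqrt\sigma+\frac15$. This gives the interval, and also $\sqrt\sigma\le14W$. Since $u_s\le2v_s$ for $s>\sigma$, we have $T\le2W+\sigma\le2W+14W\sqrt\sigma$. Finally, $\sqrt T\le\sqrt{2W}+14W$, so
\[
T\le\sqrt{2WT}+14W\sqrt T\le\tfrac12T+W+14W\sqrt T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
By negative correlation, $\Var\eta(u_s)\le\sum u_s^2\to0$. So \eqref{var} and \eqref{D2} give
\begin{equation}\label{gap}
\Var\eta(A)-D=\int_0^\infty\sum_{x\ne y}p(x,y)\,|\Cov(\eta(x),\eta(y))|\,[u_s(x)-u_s(y)]^2ds.
\end{equation}
The events $\{\eta(x)=\eta(y)=1\}$ and $\{\eta(x)=\eta(y)=0\}$ have nonnegative probability, so
\begin{equation}\label{cov}
|\Cov(\eta(x),\eta(y))|\le\min\{\alpha(x)\alpha(y),[1-\alpha(x)][1-\alpha(y)]\}.
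\end{equation}
The minimum is at most the geometric mean, which in turn is at most
\[
\tfrac12\big(\alpha(x)[1-\alpha(y)]+\alpha(y)[1-\alpha(x)]\big).
\]
By \eqref{D2}, the right side of \eqref{gap} therefore lies in $[0,D]$. This proves the variance bounds and the criterion for \eqref{clt}.

Next, \eqref{chiT}, \eqref{vW} and Lemma \ref{time} give
\[
\chi(A)\le D\big(3+28\sqrt{G^*(A)}\big)\le31D\sqrt{G^*(A)},
\]
since $G^*(A)\ge1$. They also give $D\ge\gamma(x)T(x)/(2+28\sqrt{T(x)})$ for each $x$. If $T(x)\to\infty$ along $S_n$ for one $x$, the same holds for every $x$ by irreducibility. Choosing $x$ with $\gamma(x)>0$ shows that $D(S_n)\to\infty$.
\end{proof}

Theorem 3 needs one more estimate. For $w=\alpha$ or $w=\chi$, and $f\in\ell^2(S)$, let
\[
\mathcal E_w(f)=\sum w\Gamma f+\sum\gamma f^2.
\]
In both cases $0\le w\le1$ and $|w(x)-w(y)|\le|\alpha(x)-\alpha(y)|$.

\begin{lemma}\label{point}
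Suppose $w(x)\ge\eps$ and $f(x)\ge\eps$ for some $x$ and some $\eps>0$.

(a) $\mathcal E_w(f)\ge\eps^4/G(x,x)$.

(b) If $p$ is uniformly elliptic, then $\mathcal E_w(f)\sum wf^2\ge\delta\eps^7/128$.
\end{lemma}

\begin{proof}
(a) Since $G(x,x)$ is the effective resistance from $x$ to infinity, $h(x)^2\le\frac12G(x,x)\sum\Gamma h$ for $h\in\ell^2(S)$; see Chapter 2 of Lyons and Peres (2016). Take $h=wf$. From
\[
h(y)-h(z)=w(z)[f(y)-f(z)]+f(y)[w(y)-w(z)]
\]
we get $\frac12\sum\Gamma h\le\mathcal E_w(f)$.

(b) The graph of the chain is infinite, connected and locally finite. So it contains an infinite self-avoiding path $x=x_0,x_1,\dots$. Let $k\ge1$ be the first index at which $w$ or $f$ is less than $\eps/2$. Then $k(\eps/2)^3\le\sum wf^2$, and in particular $k$ is finite. Keeping only the first $k$ edges of the path,
\[
\mathcal E_w(f)\ge\frac{\delta\eps^2}4\sum_{j<k}\Big([f(x_{j+1})-f(x_j)]^2+[w(x_{j+1})-w(x_j)]^2\Big)\ge\frac{\delta\eps^4}{16k}.
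\]
The last step is the Schwarz inequality, since $f$ or $w$ changes by at least $\eps/2$ between $x_0$ and $x_k$. Multiply the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem 3(a)]
The upper bound is negative correlation. For the lower bound put $\eps=\delta/256$. We first discard the sites where $\chi<\eps$.

Harmonicity gives $\alpha(y)\le\alpha(x)/\delta$ for neighbors $x,y$. So if $\alpha(x)<2\eps$, then $\alpha(x)\vee\alpha(y)\le1/128$ for every neighbor $y$. By \eqref{i4},
\[
\sum_{x:\alpha(x)<2\eps}\gamma(x)T(x)\le\frac8{3\sqrt{128}}\chi(A)\le\frac14\chi(A).
\]
The same holds with $1-\alpha$ in place of $\alpha$. If $\chi(x)<\eps$, one of $\alpha(x)$ and $1-\alpha(x)$ is less than $2\eps$. Hence \eqref{chiT}, \eqref{vW} and Lemma \ref{time} give
\begin{equation}\label{main}
\tfrac12\chi(A)\le D+\sum_{x:\chi(x)\ge\eps}\gamma(x)T(x)\le3D+14D\sup_{x:\chi(x)\ge\eps}\sqrt{\sigma(x)}.
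\end{equation}

To bound $\sigma(x)$, note that $\Gamma v_s\le\Gamma u_s$ and $v_s^2\le v_s$. So by \eqref{D2} and \eqref{vW},
\[
\int_0^\infty\mathcal E_\chi(v_s)\,ds\le2D,\qquad \sum\chi v_s^2\le D.
\]
Suppose $\chi(x)\ge\eps$ and $\sigma(x)>0$. On the interval provided by Lemma \ref{time} we have $v_s(x)\ge\eps$, so Lemma \ref{point}(b) gives $\mathcal E_\chi(v_s)\ge\delta\eps^7/(128D)$ there. Integrating over this interval gives $\sqrt{\sigma(x)}\le C(\delta)D^2$. By \eqref{main},
\[
\chi(A)\le C'(\delta)(D+D^3).
\]
If $g<\infty$, Lemma \ref{point}(a) gives instead $\sqrt{\sigma(x)}\le C(\delta,g)D$, and so $\chi(A)\le C'(\delta,g)(D+D^2)$. Since $D\le\Var\eta(A)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem 3(b)]
By Theorem 1 we must show that $\kappa(S_n)\to0$. If not, there is an $\eps>0$ such that, along a subsequence, $\alpha(x_n)u_{s_n}(x_n)\ge4\eps$ for some $x_n$ and $s_n$. Here $u$ is defined with $A=S_n$. By \eqref{lip}, $u_t(x_n)\ge\eps$ on a time interval of length $2\sqrt{\eps s_n}$. By \eqref{i1} and \eqref{i2},
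\[
\int_0^\infty\mathcal E_\alpha(u_t)\,dt\le2\alpha(S_n),\qquad\sum\alpha u_t^2\le\alpha(S_n).
\]
Apply Lemma \ref{point}(b) in the elliptic case. In the transitive case $G(x,x)$ is constant, and we apply Lemma \ref{point}(a). Either way, $\mathcal E_\alpha(u_t)$ is bounded below on that interval, uniformly in $n$. Hence $s_n$ is bounded.

In both cases,
\[
\lim_{b\downarrow0}\ \sup_x\sum_{y\ne x:\,p(x,y)<b}p(x,y)=0.
\]
So there are $M<\infty$ and $b\in(0,1)$, independent of $n$, with the following property. With probability at least $1-\eps$, the chain from $x_n$ makes at most $M$ jumps by time $s_n$, each between sites $x,y$ with $p(x,y)\ge b$. For such a jump, $\alpha(y)\ge p(y,x)\alpha(x)\ge b\alpha(x)$. Thus $\alpha(X_{s_n})\ge b^M\eps$ on this event, which for large $n$ excludes $X_{s_n}\in S_n$, by \eqref{rare}. This gives $u_{s_n}(x_n)\le\eps$, a contradiction.
\end{proof}

\section{Examples}

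We now prove Theorem 4. Below, $C$ and $c$ are positive numerical constants. Suppose that $\chi(X_t)\to0$ a.s. Then $\sum\chi u_s=\sum_{x\in A}E^x\chi(X_s)\to0$, so \eqref{i3} and \eqref{Ddef} give
\begin{equation}\label{J}
\chi(A)=\sum\gamma T,\qquad D(A)=\sum_{x,y}\Delta(x,y)J(x,y),
\end{equation}
where
\[
J(x,y)=\int_0^\infty u_s(x)[1-u_s(y)]\,ds.
\]

Three of the examples use the following graph, which we call a dumbbell. Fix integers $1\le j\le m$ and $q\in\{\frac13,\frac14\}$. Join the roots of two binary trees $L,R$ by a path of $j$ edges, the bridge. Put $p=q$ on tree edges and $p=qj/m$ on bridge edges, and let $p(x,x)$ be the remaining probability. Let $l$ be the level in the trees, with $l=0$ on the bridge, and let $B_n=\{l<n\}$. Define
\[
\alpha=\frac{2^{-l}}{m+2}\ \text{ on }L,\qquad \alpha=1-\frac{2^{-l}}{m+2}\ \text{ on }R,
\]
and interpolate linearly on the bridge. Direct computation shows that $\alpha\in\mathcal H$ and
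\begin{equation}\label{bell}
\Phi(\alpha)=\frac{2q}{m+2},\qquad\chi(B_n)\ge\frac n{m+2}.
\end{equation}
Since $l(X_t)\to\infty$, \eqref{J} applies.

\begin{lemma}\label{dumb}
On a dumbbell, $D(B_n)\le C(j+\sqrt n/m)$.
\end{lemma}

\begin{proof}
A bridge site $z$ has $G(z,z)\le(m+1)/q$, by the resistance interpretation. So the expected total time in the interior of the bridge is at most $Cjm$, from any starting point. With that time deleted, $l(X_t)$ becomes a birth and death chain $Z_t$. It moves up at rate $2q$ and, except at $0$, down at rate $q$.

Let $\theta$ be the time at which $Z$ enters $[n,\infty)$. The process
\[
Z_t-qt-q\int_0^t1_{\{Z_s=0\}}ds
\]
is a martingale whose quadratic variation grows at rate at most one. The total time at $0$ has bounded second moment. Optional stopping gives $E\theta\le n/q$, and then
\begin{equation}\label{theta}
E\big[q\theta-(n-Z_0)^+\big]^2\le Cn.
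\end{equation}
The expected time that $Z$ spends below $n$ after $\theta$ is at most $C$.

Run independent chains $X,X'$ from neighboring sites $x,y$, with corresponding times $\theta,\theta'$. Then $J(x,y)$ is the expected measure of $\{s:X_s\in B_n,\ X'_s\notin B_n\}$. This set differs from the interval running from the first exit of $X'$ to the first exit of $X$ only by times at which a chain has returned to $B_n$. Hence
\begin{equation}\label{Jtheta}
|J(x,y)-E(\theta-\theta')^+|\le Cjm.
\end{equation}
By \eqref{theta}, $J(x,y)\le C(jm+\sqrt n)$. Now use \eqref{J} and \eqref{bell}.
\end{proof}

\begin{proof}[Proof of Theorem 4(a)]
This is the dumbbell with $j=m=1$ and $q=\frac13$, so $\Phi(\alpha)=\frac29$. After its last visit to $0$, $Z$ agrees up to a shift with a random walk of drift $\frac13$ and variance one per unit time. So for a fixed starting point, $(\theta-3n)/\sqrt{27n}\Rightarrow N(0,1)$. By \eqref{theta} and \eqref{Jtheta}, $J(x,y)/\sqrt n$ is uniformly bounded over neighbors $x,y$, and converges to $\sqrt{27/\pi}$. Dominated convergence gives
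\[
D(B_n)\sim\tfrac29\sqrt{27n/\pi}=2\sqrt{n/(3\pi)}.
\]

It remains to see that \eqref{gap} is bounded. The function $u_s$ is a nonincreasing function of the level. So for neighbors,
\[
\int_0^\infty[u_s(x)-u_s(y)]^2ds\le|T(x)-T(y)|\le3,
\]
because the mean passage time from one level to the next is at most $3$. By \eqref{cov}, the covariance across an edge at level $l$ is $O(4^{-l})$, and there are $O(2^l)$ such edges. Thus $\Var\eta(B_n)=D(B_n)+O(1)$. Since $\alpha(B_n)=2^n-1$, the limit law follows from Theorem 2.
\end{proof}

\begin{proof}[Proof of Theorem 4(b) and (d)]
For each $k\ge2$ take a dumbbell with $q=\frac14$ and $m=m_k=2^k-2$. On its left tree $L_k$ we have $\alpha=2^{-l-k}$. Choose integers $r_1<r_2<\cdots$. For $k\ge2$, join a site of level $r_k+1$ in $L_k$ to a site of level $r_k$ in $L_{k+1}$ by an edge with $p=\frac14$, taken from the holding probabilities. The two endpoints have the same value of $\alpha$. So $\alpha$ is harmonic for the resulting irreducible chain, and $\Phi(\alpha)<\infty$ by \eqref{bell}. The $k$th dumbbell is unchanged below level $r_{k-1}$.

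For (b), take $j=m_k$, so that $\delta=\frac14$. Let $S_k$ be the set $B_n$ in the $k$th dumbbell, with $n=m_k^4$. Then $\chi(S_k)\ge m_k^3/2$. In the isolated dumbbell, $D(S_k)\le Cm_k$ by Lemma \ref{dumb}. In the joined chain, $u_s$ is bounded below by its analogue for the isolated chain killed at level $r_{k-1}$. By \eqref{Ddef} and monotone convergence, joining increases $D(S_k)$ by at most one if $r_{k-1}$ is large enough. Theorem 2 then gives $\Var\eta(S_k)\le Cm_k\le C\chi(S_k)^{1/3}$.

For (d), take $j=2$, $r_{k-1}>2^k$, and $S_k=\{x\in L_k:l(x)<2^k\}$. Then $\alpha(S_k)=1$ and $\sup_{S_k}\alpha=2^{-k}$. The midpoint $z_k$ of the bridge has $\alpha(z_k)=\frac12$, and each bridge edge has rate $1/(2m_k)$. Starting from $z_k$, the first jump goes to $L_k$ and occurs before time $m_k$ with probability $(1-e^{-1})/2$. Jumps back to $z_k$ and jumps to a higher level can be driven by independent Poisson clocks of rates $1/(2m_k)$ and $\frac12$. With probability at least $e^{-1/2}/2$, during the next $m_k$ units of time the first clock does not ring and the second rings fewer than $2^k$ times. Therefore $P^{z_k}(X_{m_k}\in S_k)\ge c$. So $\kappa(S_k)\ge c/2$, and Theorem 1 excludes the Poisson limit.
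\end{proof}

\begin{proof}[Proof of Theorem 4(c)]
Let $S$ be the free product of countably many groups of order two, with generators $a_1,a_2,\dots$ and identity $o$. Put $p(x,xa_i)=\pi_i=\frac13(\frac23)^{i-1}$. The graph is a tree, and we write $|x|$ for word length. Each step moves toward a given site with probability at most $\frac13$. So a site at distance $r$ is hit with probability at most $2^{-r}$, and $G(o,o)\le2$.

We first show that for $A=\{|x|<n\}$ and neighbors $x,y$,
\begin{equation}\label{Jgroup}
J(x,y)\le C\sqrt n.
\end{equation}
Let $Y_s$ be the walk from $o$. For any $x$,
\[
|xY_s|=|x|+|Y_s|-2K,\qquad\text{where } P(K\ge r)\le2^{-r},
\]
because cancelling $r$ letters requires a visit to a specified site at distance $r$. Taking $x$ to be an independent copy of $Y_s$, we see that the standard deviation $d(s)$ of $|Y_s|$ satisfies $d(2s)\le\sqrt2\,d(s)+C$. Iteration gives $d(s)\le C\sqrt{1+s}$.

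The mean $M(s)=E|Y_s|$ has $M'\ge\frac13$. Define $s_0$ by $M(s_0)=(n-|x|)^+$. For $s\le6n$, and for either starting point $x$ or $y$, $|X_s|$ is within $C\sqrt n$ of $|x|+M(s)$ in $L^2$. Apply Chebyshev's inequality to $u_s(x)$ if $s>s_0$, and to $1-u_s(y)$ if $s<s_0$. This gives
\[
u_s(x)[1-u_s(y)]\le\min\{1,Cn/(s-s_0)^2\},\qquad s\le6n.
\]
For $s>6n$, comparison with a walk on $\mathbb Z$ of drift $\frac13$ gives $u_s(x)\le e^{-cs}$. Integrating proves \eqref{Jgroup}, and also shows that $T\le Cn$.

For $i\ge4$, let $\beta_i(x)$ be the probability that the walk from $x$ eventually stays among the words beginning with $a_i$. Then $\beta_i\in\mathcal H$, and $\beta_i(X_t)$ converges a.s. to $0$ or $1$. By symmetry and a count of jumps from $o$ to $a_i$,
\[
1-\beta_i(a_i)=\beta_i(o)\le G(o,o)\pi_i\le2\pi_i.
\]
On the side of the edge $\{o,a_i\}$ containing $o$, $\beta_i$ equals $\beta_i(o)G(\cdot,o)/G(o,o)$. The Dirichlet sum of $G(\cdot,o)/G(o,o)$ is $2/G(o,o)\le2$. The other side is symmetric, so
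\[
\Phi(\beta_i)\le2\pi_i+16\pi_i^2\le8\pi_i,\qquad \Gamma\beta_i(o)\ge\pi_i(1-4\pi_i)^2\ge\pi_i/4.
\]

Take $n=\lceil\pi_i^{-2}\rceil$, and compute $\chi$ and $D$ with $\beta_i$ in place of $\alpha$. The set $A$ is infinite, but $\sum\gamma T<\infty$. So by monotone convergence in \eqref{Ddef}, the formulas \eqref{J} hold for $A$, and $\chi(A)$ and $D(A)$ are the limits of their values along an exhaustion. Since $T(o)\ge n$, we have $\chi(A)\ge1/(4\pi_i)$. By \eqref{Jgroup}, $D(A)\le C\pi_i\sqrt n\le C$. Hence there is a finite $F_i\subset A$ with
\begin{equation}\label{Fi}
\chi(F_i)\ge1/(8\pi_i),\qquad D(F_i)\le C.
\end{equation}

Finally we combine the $\beta_i$. For integers $0<n_4<n_5<\cdots$, put
\[
h_i=(a_1a_2)^{n_i},\qquad \alpha(x)=\sum_{i\ge4}\beta_i(h_i^{-1}x),\qquad S_i=h_iF_i.
\]
The terms of this sum are the probabilities of ending in disjoint subtrees, so $\alpha\in\mathcal H$. Also $\Phi(\alpha)^{1/2}\le\sum_i(8\pi_i)^{1/2}<\infty$. The bound on hitting probabilities gives
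\[
0\le\alpha(h_ix)-\beta_i(x)\le2^{|x|}\sum_{k\ne i}4^{-|n_i-n_k|}.
\]
Under pointwise convergence of the harmonic function, $\chi(F_i)$ is continuous, and $D(F_i)$ is upper semicontinuous by \eqref{Ddef} and Fatou's lemma. So if the gaps $n_{i+1}-n_i$ are large enough, the bounds \eqref{Fi} hold for $\alpha$ and $S_i$ up to an additive error of one. Thus $\chi(S_i)\to\infty$, while $\Var\eta(S_i)\le2D(S_i)$ stays bounded.
\end{proof}

\section{Limit theorems for step initial conditions}

\begin{proof}[Proof of Theorem 5]
Apply Proposition \ref{poisson} with $A=\{x:x_1>z\}$. Let $\xi'$ be an independent copy of $\xi$. Since the particles start in $\{x_1\le0\}$,
\begin{align*}
\rho_{t-s}(x)u_s(x)&\le P(x_1+\xi'_{t-s}\le0)\,P(x_1+\xi_s>z)\\
&\le P(\xi_s-\xi'_{t-s}>z)=P(\xi_t>z),
\end{align*}
where the last step uses symmetry. This proves the total variation bound.

Now suppose that there are infinitely many particles and $EN_t\to\lambda$. Given $M$, choose an integer $k$ such that at least $M$ particles start in $\{x_1\ge-k\}$. Then
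\[
EN_t\ge MP(\xi_t>z+k)\ge M\Big[P(\xi_t>z)-k\sup_jP(\xi_t=j)\Big].
\]
The supremum tends to zero, because $\xi$ is a nondegenerate random walk on $\mathbb Z$. Hence $\limsup_tP(\xi_t>z)\le\lambda/M$ for every $M$. So the total variation distance tends to zero, and $N_t\Rightarrow\Poi(\lambda)$.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

A. D. Barbour and P. Hall, On the rate of Poisson convergence, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{95} (1984), 473--480.

J. Borcea, P. Br\"and\'en and T. M. Liggett, Negative dependence and the geometry of polynomials, \emph{J. Amer. Math. Soc.} \textbf{22} (2009), 521--567.

M. Conroy and S. Sethuraman, Gumbel laws in the symmetric exclusion process, \emph{Comm. Math. Phys.} (2023); arXiv:2210.15550.

M. Conroy and S. Sethuraman, Poisson statistics, vanishing correlations, and extremal particle limits for symmetric exclusion in $d>1$ (2025), arXiv:2501.10522.

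T. M. Liggett, \emph{Interacting Particle Systems}, Springer-Verlag, New York, 1985.

T. M. Liggett, Distributional limits for the symmetric exclusion process, \emph{Stochastic Process. Appl.} \textbf{119} (2009), 1--15. Statement and equation numbers refer to arXiv:0710.3606.

R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

A. Vandenberg-Rodes, A limit theorem for particle current in the symmetric exclusion process, \emph{Electron. Commun. Probab.} \textbf{15} (2010), 240--252.

\endgroup
\end{document}
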